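\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\bmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of the rigidity of the round cylinder\\ in Ricci shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li and Wang that $S^{n-1}\times\R$ is isolated among Ricci shrinkers in the pointed Gromov--Hausdorff topology. The proof rests on the fact that the reaction term in the equation for $|Rm|^2/R^2$ is nonnegative near the curvature tensor of the cylinder. It needs no gauge fixing, no spectral analysis and no symmetry improvement.
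\end{abstract}

\tableofcontents

\section{Introduction}

By a Ricci shrinker $(M^n,g,f)$ we mean a complete connected Riemannian manifold with a smooth function $f$ such that
\begin{align}
Rc+\na^2 f=\frac12 g,\qquad R+|\na f|^2=f. \label{E101}
\end{align}
The second equation only fixes the additive constant in $f$. Shrinkers model the type-I singularities of the Ricci flow \cite{EMT11}. They are classified up to dimension three (see \cite{Ham88,Per02,NW08,CCZ08}), but not beyond. One can still ask whether a given shrinker is rigid, that is, isolated in the pointed Gromov--Hausdorff topology when each shrinker is based at a minimum point of $f$. For a noncompact model, the difficulty is that this topology gives no information outside a bounded set.

Let $n\ge3$, let $g_c=2(n-2)g_{S^{n-1}}+dz^2$ be the shrinker metric on $S^{n-1}\times\R$, and fix a point $p_c$ of this cylinder. Our purpose is to give a short proof of the following theorem of Y.~Li and B.~Wang \cite{LW21}.

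\begin{thm}[Main Theorem]\label{T100}
For each $n\ge3$ there is $\hat\ep=\hat\ep(n)>0$ for which the following holds.

If $(M^n,g,f)$ is a Ricci shrinker, $p$ is a minimum point of $f$, and
\[
d_{PGH}\left\{(M^n,p,g),(S^{n-1}\times\R,p_c,g_c)\right\}<\hat\ep,
\]
then $(M,g)$ and $(S^{n-1}\times\R,g_c)$ are isometric.
\end{thm}

The proof in \cite{LW21} follows a neck outward until it ends in a cylinder, a cone or a cap. It identifies the caps with the Bryant soliton through a theory of singular steady solitons, and then applies Brendle's symmetry improvement \cite{Bre20} and Kotschwar's classification \cite{Kot08}. Independently, Colding--Minicozzi \cite{CM21} proved the rigidity of all the cylinders $S^k\times\R^{n-k}$, using gauge fixing, propagation of almost splitting and a second order analysis of Jacobi fields. Their method was extended to other Einstein factors by Li--Zhang \cite{LZ23} and Fang--Li \cite{FL26}. Bamler--Lai \cite{BL26} gave a further proof for round cylinders, using a harmonic map heat flow gauge and their PDE--ODI principle. These four papers cover more models than Theorem~\ref{T100}, and all of them construct maps to the model on larger and larger regions.

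We follow the curvature tensor instead of the metric. For a unit vector $\nu\in\R^n$, let $\pi$ be the orthogonal projection onto $\nu^\perp$ and put $(J_\nu)_{ijkl}=\pi_{ik}\pi_{jl}-\pi_{il}\pi_{jk}$. The distance from an algebraic curvature tensor $U$ to the curvature tensors of $g_c$ is
\[
w(U):=\min_{|\nu|=1}\left|U-\frac{J_\nu}{2(n-2)}\right|.
\]
On a Riemannian manifold we write $w$ for the continuous function $w(Rm)$. Let $\bmu(g)=\log\int_M(4\pi)^{-n/2}e^{-f}dV$ be the entropy of a shrinker. Theorem~\ref{T100} follows quickly from the next statement.

\begin{thm}[Propagation of almost cylindrical curvature]\label{T101}
For $n\ge3$ and $A>0$ there are positive constants $\delta=\delta(n)$ and $r_0=r_0(n,A)$ for which the following holds.

If $(M^n,g,f)$ is a Ricci shrinker with $\bmu(g)\ge-A$, and $w<\delta$ on $\{f\le r_0\}$, then the universal cover of $(M,g)$ is isometric to $(S^{n-1}\times\R,g_c)$.
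\end{thm}

\begin{proof}[Outline of the proof of Theorem~\ref{T101}]
There are three steps.

\textit{Step 1. The reaction term has a sign.}
The tensor $S=Rm/R$ satisfies
\begin{align}
\frac12\dv_f\left(R^2\na|S|^2\right)=R^2|\na S|^2+R^3P(S), \label{E102}
\end{align}
where $P$ is a quartic polynomial. A second order Taylor expansion shows that $P\ge0$ wherever $w\le\delta$, with equality only at multiples of the tensors $J_\nu$.

\textit{Step 2. The interior error is exponentially small.}
Suppose that $w\le\delta$ on $\{f\le r\}$, and fix $\theta<1$. One integration by parts shows that the integral of the right side of \eqref{E102} over $\{f\le\theta r\}$ is exponentially small in $r$.

\textit{Step 3. The function $w$ never reaches $\delta$.}
By pseudolocality, $w$ changes at a bounded rate along the flow of $\na f$ in $\{f\le r\}$. If $w$ first reached $\delta$ on a high level $\{f=r\}$, then flowing backward for a definite time would give a point of $\{f\le\theta r\}$ with $w\ge\delta/2$. Step 2 excludes such a point.
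\end{proof}

The quantity $|Rm|^2/R^2$ goes back to the pinching estimates of Hamilton \cite{Ham82} and Huisken \cite{Hui85}. Margerin \cite{Mar98} studied its reaction term in dimension four, up to the pinching constant of the cylinder. Ni--Wallach \cite{NW08} integrated its equation to classify shrinkers under global curvature assumptions. The same equation is used on necks by Munteanu--Wang \cite{MW19} and in \cite[Section 3]{LW21}, where the curvature components normal to the level sets of $f$ are treated as errors of order $1/f$. The point of Step 1 is to keep these components, so that no error term remains. Steps 2 and 3 adapt the scheme of Colding--Ilmanen--Minicozzi \cite{CIM15} for mean curvature flow, with $Rm/R$ in place of the second fundamental form divided by the mean curvature. The use of pseudolocality to move outward on a Ricci shrinker is taken from \cite{LW21,CM21}.

Apart from classical facts, we quote three general theorems on shrinkers: weak compactness, no local collapsing and forward pseudolocality. None of them concerns cylinders, and all three are also inputs to \cite{LW21}. No result of \cite{LW21,CM21,LZ23,FL26,BL26} is used.

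Section 2 states the quoted results. Section 3 carries out the three steps and ends with the proof of Theorem~\ref{T101}. Theorem~\ref{T100} is deduced in Section 4, and Section 5 treats quotients.

\section{Preliminaries}

Norms of tensors are sums over all components in an orthonormal frame, and $R_{1212}>0$ on the sphere. For an algebraic curvature tensor $U$, let $Rc(U)$ and $\scal(U)$ be its Ricci and scalar curvatures, and let
\[
Q(U)_{ijkl}=U_{ijpq}U_{klpq}+2U_{ipkq}U_{jplq}-2U_{iplq}U_{jpkq}
\]
be Hamilton's quadratic term. It is again an algebraic curvature tensor, and (see \cite{Bre10})
\begin{align}
Rc(Q(U))_{ik}=2U_{ipkq}Rc(U)_{pq},\qquad \scal(Q(U))=2|Rc(U)|^2. \label{E201}
\end{align}
In terms of the symmetric $n^2\times n^2$ matrices $\check U_{(ij),(kl)}=U_{ijkl}$ and $\hat U_{(ik),(jl)}=U_{ijkl}$, we have $\la Q(U),E\ra=\tr(\check U^2\check E)+4\tr(\hat U^2\hat E)$ for every algebraic curvature tensor $E$. Hence
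\begin{align}
\la Q(U+E),U+E\ra=\la Q(U),U\ra+3\la Q(U),E\ra+3\la Q(E),U\ra+\la Q(E),E\ra. \label{E202}
\end{align}

On a Ricci shrinker, put $\dv_fX=e^f\dv(e^{-f}X)$ and $\Delta_f=\Delta-\na_{\na f}$. We use the standard identities (see \cite{PW10})
\begin{align}
\Delta f&=\frac n2-R, & \na R&=2Rc(\na f), \label{E203}\\
\Delta_fR&=R-2|Rc|^2, & \Delta_fRm&=Rm-Q(Rm). \label{E204}
\end{align}
Since $R\ge0$ by \cite{Che09}, we have $|\na f|^2\le f$. Thus $2\sqrt f$ is $1$-Lipschitz and $\na f$ is a complete vector field. Throughout, $|\Omega|$ is the volume of a set $\Omega$, and
\[
D(r):=\{x\in M\mid f(x)\le r\}.
\]

\begin{lem}[\cite{CZ10,HM11}]\label{L201}
On a Ricci shrinker, $f$ attains its minimum. If $p$ is a minimum point, then $f\ge\frac14(d(p,\cdot)-5n)_+^2$ and $|B(p,\rho)|\le C(n)\rho^n$ for all $\rho>0$. In particular, for $r\ge1$ the set $D(r)$ is compact, lies within distance $2\sqrt r+5n$ of $p$, and has volume at most $C(n)r^{n/2}$.
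\end{lem}

\begin{thm}[{\cite[Theorem 1.1 and Proposition 5.8]{LLW21}}]\label{T201}
Suppose that $n$-dimensional Ricci shrinkers $(M_i,g_i,f_i)$, based at minimum points of $f_i$, converge in the pointed Gromov--Hausdorff sense to a smooth complete $n$-dimensional Riemannian manifold. Then $\inf_i\bmu(g_i)>-\infty$, and a subsequence converges to the same limit in the pointed $C^\infty$ Cheeger--Gromov sense.
\end{thm}

This is a local regularity statement. The metrics $e^{-2f_i/(n-2)}g_i$ have locally bounded Ricci curvature, so Colding's volume convergence and Anderson's harmonic radius estimate apply to them. The standing assumption $n\ge4$ of \cite{LLW21} is harmless, since for $n=3$ one may apply the theorem to $(M_i\times\R,\,g_i+dz^2,\,f_i+z^2/4)$.

\begin{thm}[{\cite[Theorem 22]{LW20}}]\label{T202}
There is $\kappa=\kappa(n,A)>0$ such that, on a Ricci shrinker with $\bmu(g)\ge-A$, every ball $B(y,\rho)$ on which $R\le\rho^{-2}$ has volume at least $\kappa\rho^n$.
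\end{thm}

\subsection*{The self-similar Ricci flow}

Let $\varphi_s$ be the flow of $\na f$. Then
\begin{align}
g(t)=(1-t)\,\varphi_{-\log(1-t)}^*\,g,\qquad t<1, \label{E205}
\end{align}
is a Ricci flow with $g(0)=g$. Balls are always taken with respect to $g$. Perelman's pseudolocality theorem \cite{Per02} holds for this flow without any global curvature bound \cite[Theorem 24]{LW20}. We use it in the following form, which is the forward half of \cite[Theorem 1.6]{LW24} at unit scale.

\begin{thm}[Pseudolocality]\label{T203}
For each $\alpha\in(0,\frac12]$ there is $\tau=\tau(n,\alpha)\in(0,\frac12]$ such that the following holds on every Ricci shrinker. If $|B(y,1)|\ge\alpha$ and $|Rm|\le\alpha^{-2}$ on $B(y,1)$, then the flow \eqref{E205} satisfies $|Rm|\le\tau^{-1}$ on $B(y,\frac12)\times[0,\tau]$.
\end{thm}

In this situation, Shi's local estimates \cite{Shi89} give
\begin{align}
|\na^jRm|(y,\tau)\le C(n,\alpha,j)\qquad\text{for all }j\ge0. \label{E206}
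\end{align}
We also need to know that the backward flow moves points well inside a sublevel set.

\begin{lem}\label{L202}
Suppose that $R\le n$ on $D(r)$. Let $x\in D(r)$ and $s,L>0$. Then $f(\varphi_{-s}(x))\le n+e^{-s}r$. If $r$ is large enough in terms of $n$, $s$ and $L$, then
\[
B(\varphi_{-s}(x),L)\subset D(e^{-s/2}r).
\]
\end{lem}

\begin{proof}
The function $u(s)=f(\varphi_{-s}(x))$ is nonincreasing, so the curve stays in $D(r)$. By \eqref{E101}, $u'=R-u\le n-u$, which gives the first claim. On the ball we then have $\sqrt f\le\sqrt{n+e^{-s}r}+L/2$, and this is at most $e^{-s/4}\sqrt r$ for large $r$.
\end{proof}

\section{Estimates on the almost cylindrical region}

\subsection*{The reaction term}

Define the homogeneous quartic polynomial
\[
P(U):=2|Rc(U)|^2|U|^2-\scal(U)\la Q(U),U\ra.
\]

\begin{lem}\label{L301}
There is $\delta=\delta(n)\in(0,1)$ such that every algebraic curvature tensor $U$ with $w(U)\le\delta$ satisfies $\frac12\le\scal(U)\le n$ and $P(U)\ge0$. If moreover $P(U)=0$, then $U$ is a positive multiple of some $J_\nu$.
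\end{lem}

\begin{proof}
The bounds on $\scal(U)$ hold for small $\delta$, because $g_c$ has scalar curvature $\frac{n-1}2$. For every $U$ and $\nu$,
\begin{align}
\la U,J_\nu\ra=2\scal(U)-4Rc(U)(\nu,\nu). \label{E301}
\end{align}
Choose $\nu$ attaining the minimum in $w(U)$ and write $J=J_\nu$. This $\nu$ maximizes \eqref{E301}, so it is an eigenvector of $Rc(U)$. For small $\delta$, orthogonal projection onto the line $\R J$ gives
\[
U=t(J+E),\qquad t>0,\qquad \la E,J\ra=0,\qquad |E|\le C(n)\delta.
\]
By homogeneity, it suffices to prove that $P(J+E)\ge c(n)|E|^2$ for small $E$, with $c(n)>0$.

Put $m=n-1$ and $\sigma=m(m-1)$. Take an orthonormal basis with $e_n=\nu$, and let $a,b,c,d$ run from $1$ to $m$. Set
\[
E'=(E_{abcd}),\quad Y=(E_{abcn}),\quad K=(E_{anbn}),\quad Z=Rc(E'),\quad \lambda=\tr K,\quad h=Rc(E).
\]
Then $\tr Z=\frac12\la E,J\ra=0$, $h_{ab}=Z_{ab}+K_{ab}$ and $h_{nn}=\lambda$. Also $h_{an}=0$, by the choice of $\nu$. Therefore
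\begin{align}
|E|^2=|E'|^2+4|Y|^2+4|K|^2,\qquad |h|^2=|Z+K|^2+\lambda^2,\qquad |Z|^2\le\frac{m-2}4|E'|^2. \label{E302}
\end{align}
For $m\ge3$ the last inequality follows from $|E'|^2=|W|^2+\frac4{m-2}|Z|^2$, where $W$ is the Weyl part of the scalar-flat tensor $E'$. For $m=2$ it holds because $E'=0$.

We have $|J|^2=2\sigma$, $Rc(J)=(m-1)\pi$ and $Q(J)=2(m-1)J$. By \eqref{E301} and \eqref{E201}, $\la Q(E),J\ra=4|h|^2-8\la K,Z+K\ra$. Using \eqref{E202}, we find that the four factors in $P(J+E)$ are
\begin{align*}
|Rc(J+E)|^2&=(m-1)(\sigma+2\lambda)+|h|^2,\\
|J+E|^2&=2\sigma+|E|^2,\\
\scal(J+E)&=\sigma+2\lambda,\\
\la Q(J+E),J+E\ra&=4(m-1)\sigma+12|h|^2-24\la K,Z+K\ra+O(|E|^3).
\end{align*}
The constant and linear terms of $P$ cancel, leaving $P(J+E)=8\sigma q+O(|E|^3)$, where
\[
q=\frac{m-1}4|E|^2-|h|^2+3\la K,Z+K\ra.
\]
Let $K_0$ be the traceless part of $K$, so that $m|K|^2-\lambda^2=m|K_0|^2$ and $\la Z,K\ra=\la Z,K_0\ra$. By \eqref{E302},
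\[
q=\left(\frac{m-1}4|E'|^2-|Z|^2\right)+\Big(m|K_0|^2+\la Z,K_0\ra\Big)+(m-1)|Y|^2+|K|^2.
\]
The first bracket is at least $\frac14|E'|^2$. The second is at least $-\frac1{4m}|Z|^2\ge-\frac1{16}|E'|^2$. Hence $q\ge\frac3{16}|E|^2$, and the cubic remainder is absorbed when $\delta$ is small.
\end{proof}

We fix this $\delta$ from now on. On the part of a Riemannian manifold where $R>0$, define
\[
S=\frac{Rm}R,\qquad T=\frac{Rc}R,\qquad H=\na^2\log R-T+2R\,T^2,
\]
where $(T^2)_{ij}=T_{ik}T_{kj}$, and put
\[
\Theta:=|\na S|^2+P(S)+|H|^2.
\]
All three terms are nonnegative where $w\le\delta$. The first two determine the shape of the curvature tensor, and the third determines its size. Since $\Theta$ depends on the metric alone, it passes to smooth limits along which the potentials diverge.

\begin{lem}\label{L302}
If a complete connected Riemannian $n$-manifold satisfies $w\le\delta$ and $\Theta=0$ everywhere, then its universal cover is isometric to $(S^{n-1}\times\R,g_c)$. In particular, $w\equiv0$.
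\end{lem}

\begin{proof}
By Lemma~\ref{L301}, at each point $Rm$ is a positive multiple of some $J_\nu$. So $(n-1)T$ is the projection onto $\nu^\perp$, and it is parallel because $\na S=0$. By de Rham's theorem the universal cover is a product $\Sigma\times\R$, where the sectional curvatures of $\Sigma$ at each point all equal $\frac R{(n-1)(n-2)}$. As $R\ge\frac12$, the factor $\Sigma$ is compact. On $\Sigma$, the equation $H=0$ reads
\begin{align}
\na^2\log R=\frac1{n-1}\left(1-\frac{2R}{n-1}\right)g_\Sigma. \label{E303}
\end{align}
If $n\ge4$, then $R$ is constant by Schur's lemma. If $n=3$, then \eqref{E303} says that $Rc_\Sigma+\na^2\log R=\frac12g_\Sigma$, and a gradient Ricci soliton on a closed surface has constant curvature \cite{Ham88,CLT06}. In both cases \eqref{E303} now gives $R=\frac{n-1}2$. Thus the simply connected manifold $\Sigma$ is the round sphere of curvature $\frac1{2(n-2)}$.
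\end{proof}

\subsection*{The interior estimate}

\begin{prop}\label{P301}
Let $(M^n,g,f)$ be a Ricci shrinker with $w\le\delta$ on $D(r)$, where $r\ge1$. Then for every $\rho\le r-1$,
\[
\int_{D(\rho)}\Theta\,dV\le C(n)\,r^{\frac n2+2}e^{\rho-r}.
\]
\end{prop}

\begin{proof}
On $D(r)$ we have $R\ge\frac12$, $|Rm|\le C(n)$ and $P(S)\ge0$. By \eqref{E204},
\[
\dv_f(R^2\na S)=R\,\Delta_fRm-(\Delta_fR)\,Rm=R^3\left(2|T|^2S-Q(S)\right).
\]
Since $Rc(S)=T$ and $\scal(S)=1$, taking the inner product with $S$ gives \eqref{E102}.

Let $\eta=\min\{1,(r-f)_+\}$, a Lipschitz function supported in the compact set $D(r)$. Multiplying \eqref{E102} by $\eta^2e^{-f}$ and integrating by parts, we get
\begin{align*}
\int\eta^2\left(R^2|\na S|^2+R^3P(S)\right)e^{-f}dV
&\le2\int\eta R\,|\na S|\,|Rm|\,|\na\eta|\,e^{-f}dV\\
&\le\int\left(\frac12\eta^2R^2|\na S|^2+2|Rm|^2|\na\eta|^2\right)e^{-f}dV.
\end{align*}
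The gradient of $\eta$ is supported in $\{r-1\le f\le r\}$, where $|\na\eta|^2e^{-f}\le re^{1-r}$. Absorbing the first term and using Lemma~\ref{L201}, we obtain
\begin{align}
e^{-\rho}\int_{D(\rho)}\left(|\na S|^2+P(S)\right)dV\le C(n)\,r^{\frac n2+1}e^{-r}. \label{E304}
\end{align}
It remains to bound $H$. By \eqref{E203}, $\na_j\log R=2T_{jk}\na_kf$. Differentiating and using $\na^2f=\frac12g-RT$ gives
\[
H_{ij}=2(\na_iT_{jk})\na_kf.
\]
Hence $|H|^2\le C(n)\,r|\na S|^2$ on $D(r)$, and the proposition follows from \eqref{E304}.
\end{proof}

\subsection*{Estimates up to the boundary}

\begin{prop}\label{P302}
There are constants $r_1=r_1(n,A)$ and $C_j=C_j(n,A)$ for which the following holds. If a Ricci shrinker satisfies $\bmu(g)\ge-A$ and $w\le\delta$ on $D(r)$, where $r\ge r_1$, then
\[
|\na^jRm|\le C_j\quad\text{on }D(r),\qquad j\ge0.
\]
\end{prop}

\begin{proof}
On $D(r)$ we have $R\le n$ and $|Rm|\le C(n)$. By Theorem~\ref{T202} with $\rho=n^{-1/2}$, there is $\alpha=\alpha(n,A)\in(0,\frac12]$ such that
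\begin{align}
|B(y,1)|\ge\alpha\quad\text{and}\quad\sup_{B(y,1)}|Rm|\le\alpha^{-2}\qquad\text{whenever }B(y,1)\subset D(r). \label{E305}
\end{align}
Let $\tau=\tau(n,\alpha)$ be given by Theorem~\ref{T203} and put $s=-\log(1-\tau)$. Given $x\in D(r)$, let $y=\varphi_{-s}(x)$. If $r_1$ is large, then $B(y,1)\subset D(r)$ by Lemma~\ref{L202}, so \eqref{E206} holds at $y$. By \eqref{E205}, $\varphi_s$ is an isometry from $(M,g(\tau))$ to $(M,(1-\tau)g)$, and it sends $y$ to $x$. This gives the bounds at $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T101}]
It suffices to find $r_0(n,A)$ such that the hypotheses force $w<\delta$ on all of $M$. Indeed, letting $r\to\infty$ in Proposition~\ref{P301} with $\rho$ fixed then gives $\Theta\equiv0$, and Lemma~\ref{L302} applies.

Suppose there is no such $r_0$. Then there are shrinkers $(M_i,g_i,f_i)$ with $\bmu(g_i)\ge-A$ for which the closed set $\{w\ge\delta\}$ is nonempty and the minimum $r_i$ of $f_i$ on this set tends to infinity. Let $x_i$ be a point where this minimum is attained, and write $D_i(r)$ for the sublevel sets of $f_i$. We consider only large $i$.

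At a local minimum of $f_i$ we have $f_i=R=\frac n2-\Delta f_i\le\frac n2$. So every point of $\{f_i=r_i\}$ is a limit of points of $\{f_i<r_i\}$, and therefore $w\le\delta$ on $D_i(r_i)$. By Proposition~\ref{P302} and \eqref{E204}, there is $\Lambda=\Lambda(n,A)>0$ such that
\[
|\na_{\na f_i}Rm|=|\Delta Rm-Rm+Q(Rm)|\le\Lambda\qquad\text{on }D_i(r_i).
\]
Put $s=\delta/(2\Lambda)$ and $y_i=\varphi_{-s}(x_i)$. The flow line from $y_i$ to $x_i$ lies in $D_i(r_i)$. In a parallel frame along it, $Rm$ changes by at most $\Lambda s=\delta/2$. Since $w$ is a $1$-Lipschitz function of $Rm$,
\begin{align}
w(y_i)\ge\delta/2. \label{E306}
\end{align}

Fix $L\ge1$. By Lemma~\ref{L202}, $B(y_i,L)\subset D_i(e^{-s/2}r_i)$ for large $i$. Thus $|\na^jRm|\le C_j$ on this ball, $|B(y_i,1)|\ge\alpha$ by \eqref{E305}, and Proposition~\ref{P301} gives
\[
\int_{B(y_i,L)}\Theta\,dV\le C(n)\,r_i^{\frac n2+2}\exp\left(-(1-e^{-s/2})r_i\right)\longrightarrow0.
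\]
As $L$ is arbitrary, the Cheeger--Gromov compactness theorem shows that a subsequence of $(M_i,y_i,g_i)$ converges smoothly to a complete connected pointed $n$-manifold. The limit has $w\le\delta$ and $\Theta\equiv0$, so it has $w\equiv0$ by Lemma~\ref{L302}. This contradicts \eqref{E306}.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{T100}]
If the theorem fails, there are shrinkers $(M_i,p_i,g_i,f_i)$, none isometric to the cylinder, which converge to $(S^{n-1}\times\R,p_c,g_c)$ in the pointed Gromov--Hausdorff sense. By Theorem~\ref{T201}, we may assume that $\bmu(g_i)\ge-A$ for some $A>0$ and that the convergence is smooth.

Let $r=\max\{r_0(n,A),n+1\}$. By Lemma~\ref{L201}, $D_i(r)$ lies within a fixed distance of $p_i$. So for large $i$ it is contained in an open set $\Omega_i$, diffeomorphic to $S^{n-1}\times(-1,1)$, on which $w<\delta$. By Theorem~\ref{T101}, the universal cover of $M_i$ is $(S^{n-1}\times\R,g_c)$.

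In particular $R\le n$ on all of $M_i$. By Lemma~\ref{L202}, the flow $\varphi_{-s}$ deforms any loop in $M_i$ into $D_i(n+1)\subset\Omega_i$. Since $n\ge3$, the set $\Omega_i$ is simply connected, and hence so is $M_i$. Thus $(M_i,g_i)$ is isometric to the cylinder, a contradiction.
\end{proof}

\section{Further discussion}

Theorem~\ref{T101} has no topological hypothesis, so it also applies to quotients. The following statement appears as a conjecture in \cite[Section 6]{LW21}, and is known by the gauge fixing method \cite{CM21,LZ23,FL26}.

\begin{thm}\label{T501}
For $n\ge3$ and $N\ge1$ there is $\ep=\ep(n,N)>0$ for which the following holds.

Let $\Gamma\le O(n)$ act freely on $S^{n-1}$, with $|\Gamma|\le N$, and let $X=(S^{n-1}/\Gamma)\times\R$ carry the metric induced by $g_c$ and any base point. Then every $n$-dimensional Ricci shrinker which, based at a minimum point of $f$, has pointed Gromov--Hausdorff distance less than $\ep$ from $X$ is isometric to $X$.
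\end{thm}

\begin{proof}
A finite group has finitely many orthogonal representations of each dimension, up to equivalence. So $O(n)$ and $O(n)\times O(1)$ have finitely many conjugacy classes of subgroups of any given order. Given a sequence of counterexamples $(M_i,p_i,g_i,f_i)$ with $\ep_i\to0$, we may therefore assume that $X$ is fixed. After translating the base points of $X$ in $z$ and passing to a subsequence, the $M_i$ converge to $X$.

As in Section 4, $\bmu(g_i)\ge-A$ and $M_i=(S^{n-1}\times\R)/\Gamma_i$ for large $i$. The lift of $f_i$ has Hessian $\frac12dz^2$, so it equals $\frac{z^2}4+\frac{n-1}2$ after a translation of $z$. It is invariant under $\Gamma_i$, so $\Gamma_i$ is a finite subgroup of $O(n)\times O(1)$. The orders $|\Gamma_i|=e^{\bmu(g_c)-\bmu(g_i)}$ are bounded. Along a subsequence, the $M_i$ are therefore all isometric to one manifold, with $p_i$ in the compact set $\{z=0\}$. This manifold must be isometric to the limit $X$, a contradiction.
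\end{proof}

The argument as it stands does not cover $S^k\times\R^{n-k}$ for $2\le k\le n-2$, because the analogue of Lemma~\ref{L301} fails there. For the product of the unit sphere $S^k$, a surface of curvature $x$ and a flat factor, one finds $P=-8k(k-1)^2x+O(x^2)$, which changes sign. It would be interesting to know whether another function of $Rm/R$ gives an equally short proof for these cylinders.

\end{document}
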